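\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\im}{im}
\newcommand{\dg}{\operatorname{\widehat{deg}}}
\newcommand{\hmu}{\widehat{\mu}}
\newcommand{\OK}{\mathcal O_K}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\des}{\mathrm{des}}

\begin{document}

\title{Subbundles of bounded rank in tensor products of Hermitian vector bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We refine the upper bound for the maximal slope of a tensor product of
Hermitian vector bundles by keeping track of the rank of the subbundles. If
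$V$ is a subbundle of rank $r$ of $E\otimes F$, then, over a finite extension
of the base field, $E$ has a subbundle $W$ of rank at most $r$ such that
$\hmu(V)<\hmu(W)+\hmu_{\max}(F)+1/3$. We also prove a version over a fixed
number field, and a version without error term in which subbundles of larger
rank are allowed but penalized. The main tool is a Siegel lemma for linear
spaces of matrices, obtained by applying Zhang's theorem on successive minima
along the stratification by rank. It reduces the problem to the additivity of
maximal slopes, recently proved by Chen and Yuan.
\end{abstract}

\section{Introduction}

On a smooth projective curve in characteristic $0$, the maximal slope of
vector bundles is additive under tensor product. The proof given in
\cite[\S1]{BC} rests on the following fact: up to finite coverings and an
arbitrarily small error, the maximal slope is attained by line subbundles.
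The same fact gives more precise information. By contracting a semistable
subbundle $V$ of $E\otimes F$ with a suitable line bundle, one finds in $E$ a
subbundle of rank at most $\rk V$ whose slope is, up to an arbitrarily small
error, at least $\mu(V)-\mu_{\max}(F)$. This article studies the arithmetic
analogue of this finer statement.

Let $K\subset\Qb$ be a number field, $\OK$ its ring of integers and
$\delta_K=|\Delta_K|^{1/[K:\mathbb Q]}$ its root discriminant. If $E$ is a
non-zero Hermitian vector bundle on $\Spec\OK$, we write $\dg E$ for its
Arakelov degree divided by $[K:\mathbb Q]$, and $\hmu(E)=\dg E/\rk E$ for its
slope. The largest slope of a non-zero subbundle is denoted by
$\hmu_{\max}(E)$. For an integer $r\ge1$ we set
\[
\hmu_{\le r}(E,K)=\max_{\substack{W\subset E\\ 1\le\rk W\le r}}\hmu(W),
\qquad
\hmu_{\le r}(E,\Qb)=\sup_{K'}\hmu_{\le r}(E\otimes_{\OK}\mathcal O_{K'},K'),
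\]
where $K'$ runs over the finite extensions of $K$. These numbers are
non-decreasing in $r$. For $r=1$ they are minus the logarithms of the first
minimum and of the absolute minimum of $E$. For $r\ge\rk E$ both equal
$\hmu_{\max}(E)$. When $K=\mathbb Q$, the first one is determined by the
covolume and the first $r$ Rankin invariants of the Euclidean lattice $E$.

The following is known about their behaviour under tensor product.
\begin{enumerate}[1)]
\item Chen \cite{Chen} proved that
\[
\hmu_{\max}(E_1\otimes\cdots\otimes E_n)\le
\sum_{i=1}^n\big(\hmu_{\max}(E_i)+\log\rk E_i\big).
\]
The error term was lowered by Andr\'e \cite{Andre}, by Gaudron and R\'emond
\cite{GR}, and by Bost and Chen \cite{BC}.
\item Chen and Yuan \cite{CY} have removed the error term, which proves a
conjecture of Bost.
\item At the other end of the range, Gaudron and R\'emond
\cite[Th\'eor\`eme 1.3]{GR} showed that
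\[
\hmu_{\le1}(E\otimes F,\Qb)\le\hmu_{\le1}(E,\Qb)+\hmu_{\max}(F).
\]
Together with the absolute Siegel lemma \cite[Th\'eor\`eme 1.1]{GR}, this
gives the same inequality for $\hmu_{\le r}$ with the error term
$\frac12\log r$.
\end{enumerate}

Our main result treats all values of $r$, with error terms which depend
neither on $r$, nor on the ranks, nor on the number of factors. The letter
$\gamma$ denotes Euler's constant, so that
$\frac12e^{\gamma-1}=0.327\ldots<\frac13$.

\begin{theorem}\label{Thm:main}
Let $E,F_1,\dots,F_n$ be non-zero Hermitian vector bundles on $\Spec\OK$, and
let $G=E\otimes F_1\otimes\cdots\otimes F_n$. For every integer $r\ge1$,
\begin{align}
\hmu_{\le r}(G,\Qb)&\le\hmu_{\le r}(E,\Qb)+\sum_{i=1}^n\hmu_{\max}(F_i)
+\frac{e^{\gamma-1}}2,\label{Equ:absolute}\\
\hmu_{\le r}(G,K)&\le\hmu_{\le r}(E,K)+\sum_{i=1}^n\hmu_{\max}(F_i)
+\log\delta_K+C,\label{Equ:rational}
\end{align}
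where $C$ is an absolute constant. Moreover, for $\Omega=K$ and for
$\Omega=\Qb$,
\begin{equation}\label{Equ:exact}
\hmu_{\le r}(G,\Omega)\le\max_{s\ge r}\Big(\hmu_{\le s}(E,\Omega)
-\frac12\log\frac sr\Big)+\sum_{i=1}^n\hmu_{\max}(F_i).
\end{equation}
\end{theorem}

Inequality \eqref{Equ:exact} is a short consequence of the theorem of Chen and
Yuan, to which it reduces when $r\ge\rk E$. The substance of Theorem
\ref{Thm:main} lies in \eqref{Equ:absolute} and \eqref{Equ:rational}. The
next statement shows that the gain is unbounded.

\begin{corollary}\label{Cor:lattices}
There is an absolute constant $C'$ with the following property. For every
sufficiently large $a$, there is a semistable Euclidean lattice $E$ of rank
$a$ and covolume $1$ such that, for every semistable Euclidean lattice $F$ of
covolume $1$ and every sublattice $V\subset E\otimes F$ of rank $r$ with
$1\le r\le a$,
\[
\hmu(V)\le-\frac12\Big(1-\frac ra\Big)\log a+C'.
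\]
\end{corollary}

For $r=a/2$ this bound is $-\frac14\log a+C'$. The additivity of maximal
slopes gives the bound $0$, and \eqref{Equ:exact} gives at best
$-\frac12\log2$.

When the $F_i$ are trivial bundles, we have
$\hmu_{\le r}(G,\Omega)\ge\hmu_{\le r}(E,\Omega)$. Hence the best possible
constant in \eqref{Equ:absolute} lies between $0$ and $\frac13$. We do not
know whether it is $0$. Remark \ref{Rem:sharp} lists the cases in which we can
remove it, and shows that $\hmu_{\max}(F_i)$ cannot be replaced by
$\hmu_{\le r}(F_i,K)$ in \eqref{Equ:rational}.

The geometric argument loses $\frac12\log\rk F$ in the arithmetic setting,
because the vectors provided by Siegel's lemma are that much too long. The
loss is recovered when the contraction $V\to E$ has large rank, since its
Hilbert--Schmidt norm is then shared among many singular values. However, the
shortest contractions may have small rank. We therefore use all the successive
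minima of Zhang \cite{Zhang}, along with the description of the tangent spaces
of determinantal varieties, an argument which goes back to Flanders
\cite{Flanders}. This yields a contraction whose height is controlled by the
decrease of a certain weight when one passes to its kernel and cokernel. By
iteration we find subbundles $U\subset V$ and $W\subset E$ such that
$U\subset W\otimes F$, and such that $V/U$ has the rank of $W$ and a degree
bounded in terms of that of $W$. The theorem of Chen and Yuan is then applied
to $W\otimes F$. Over a fixed number field, Zhang's theorem is replaced by the
bound of Regev and Stephens-Davidowitz \cite{RS} for the covering radius.

The article is organized as follows. Section \ref{Sec:prelim} fixes the
notation and states the theorems on which we rely. Section \ref{Sec:weight}
introduces the weight of a Hermitian vector bundle, and Section
\ref{Sec:matrices} recalls some facts on linear spaces of matrices. In Section
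\ref{Sec:small} we construct homomorphisms of small height, and in Section
\ref{Sec:compression} we iterate the construction. The slope of a subbundle of
a tensor product is estimated in Section \ref{Sec:upper}. Theorem
\ref{Thm:main} and its corollary are proved in Section \ref{Sec:proof}.

\section{Notation and preliminary results}\label{Sec:prelim}

We write $d=[K:\mathbb Q]$, and $\sigma$ runs over the $d$ embeddings of $K$
into $\mathbb C$. A Hermitian vector bundle and its underlying module are
denoted by the same letter. Subbundles are saturated and carry the induced
metrics, and quotients carry the quotient metrics. The zero bundle has degree
$0$. The bundle $\Hom(V,E)=V^\vee\otimes E$ carries the Hilbert--Schmidt norms
at the Archimedean places. At the finite places its norms are the operator
norms. The \emph{height} of a non-zero vector $y\in E_K$ is
\[
h(y)=\frac1d\Big(\sum_{\mathfrak p}\log\|y\|_{\mathfrak p}
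+\sum_\sigma\log\|y\|_\sigma\Big).
\]
It is invariant under extension of $K$, and so is defined on
$E_{\Qb}\setminus\{0\}$. If $y\in E$, the concavity of the logarithm gives
\begin{equation}\label{Equ:height}
e^{2h(y)}\le\frac1d\sum_\sigma\|y\|_\sigma^2.
\end{equation}

We use freely the following standard facts (see \cite[Appendix A]{Bost} and
\cite[\S1]{BC}). The degree is additive in short exact sequences and changes
sign under duality. A bundle $E$ of rank $a\ge1$ has a Harder--Narasimhan
filtration, which is compatible with extensions of $K$. Its first step
$E_{\des}$ is semistable of slope $\hmu_{\max}(E)$. The slopes of its
subquotients, repeated according to their ranks, are denoted by
\[
\hmu_{\max}(E)=\hmu_1(E)\ge\cdots\ge\hmu_a(E)=\hmu_{\min}(E).
\]
We have $\hmu_{\min}(E)=-\hmu_{\max}(E^\vee)$. The degree of a quotient of $E$
of rank $k$ is at least the sum of the $k$ smallest $\hmu_i(E)$.

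The next lemma is the usual slope inequality, written with Hilbert--Schmidt
norms. The same computation is behind the estimates for line subbundles in
\cite{Andre,BC,GR}.

\begin{lemma}\label{Lem:HS}
Let $y:V_K\to E_K$ be a linear map of rank $s\ge1$. Let $U\subset V$ and
$W\subset E$ be the subbundles with generic fibres $\ker y$ and $\im y$. Then
\[
\dg(V/U)-\dg W\le\frac s2\log\frac{e^{2h(y)}}s.
\]
\end{lemma}

\begin{proof}
The left-hand side is the height of the determinant of the isomorphism
$(V/U)_K\to W_K$ induced by $y$. At a finite place the norm of this
determinant is at most $\|y\|_{\mathfrak p}^s$. At $\sigma$ it is the product
of the $s$ non-zero singular values of $y$, hence at most
$(\|y\|_\sigma^2/s)^{s/2}$.
\end{proof}

We now state three known theorems. The first is used only in Sections
\ref{Sec:upper} and \ref{Sec:proof}.

\begin{theorem}[Chen--Yuan {\cite[Theorem 1.2]{CY}}]\label{Thm:CY}
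For all non-zero Hermitian vector bundles $E$ and $F$ on $\Spec\OK$,
\[
\hmu_{\max}(E\otimes F)=\hmu_{\max}(E)+\hmu_{\max}(F).
\]
By duality, the same holds for $\hmu_{\min}$.
\end{theorem}

Let $B$ be a Hermitian vector bundle of rank $b\ge1$. For $1\le i\le b$, let
$Z_i(B)$ be the infimum of the numbers $t>0$ such that the Zariski closure of
\[
\{y\in B_{\Qb}\setminus\{0\}: e^{h(y)}\le t\}
\]
in the affine space $B_{\Qb}$ has dimension at least $i$. Put
$H_b=1+\frac12+\cdots+\frac1b$.

\begin{theorem}[Zhang {\cite[Theorem 5.2]{Zhang}}, in the form
{\cite[Th\'eor\`eme 3.1]{GR}}]\label{Thm:Zhang}
With this notation,
\[
\big(Z_1(B)\cdots Z_b(B)\big)^{2/b}\le e^{H_b-1}\,e^{-2\hmu(B)}.
\]
\end{theorem}

Let $R(\Lambda)$ denote the covering radius of a Euclidean lattice $\Lambda$.
Regev and Stephens-Davidowitz \cite[Section 6]{RS} proved that a semistable
lattice of rank $m$ and covolume $1$ satisfies $R(\Lambda)\le2L_m\sqrt m$,
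where $L_m$ is the supremum of the isotropic constants of symmetric convex
bodies of dimension at most $m$. Klartag and Lehec \cite{KL} proved that
$L_m$ is bounded. After rescaling, this gives the following.

\begin{theorem}[\cite{RS,KL}]\label{Thm:covering}
There is an absolute constant $C_0\ge1$ such that every non-zero semistable
Euclidean lattice $\Lambda$ satisfies
$R(\Lambda)^2\le C_0\,(\rk\Lambda)\,e^{-2\hmu(\Lambda)}$.
\end{theorem}

\section{Weight of a Hermitian vector bundle}\label{Sec:weight}

We define the \emph{weight} of a Hermitian vector bundle $B$ of rank $b$ by
\[
w(B)=\sum_{i=1}^be^{-2\hmu_i(B)},
\]
with $w(0)=0$. It is invariant under extension of $K$. For Euclidean lattices,
sums of this kind occur in the estimates for the covering radius in \cite{RS}.

\begin{lemma}\label{Lem:majorization}
Let $B$ have rank $b\ge1$, and let $\lambda_1\ge\cdots\ge\lambda_b>0$. Suppose
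that, for $1\le k\le b$, every quotient $Q$ of $B$ of rank $k$ satisfies
$-2\dg Q\le\log(\lambda_1\cdots\lambda_k)$. Then
$w(B)\le\lambda_1+\cdots+\lambda_b$.
\end{lemma}

\begin{proof}
Put $x_j=-2\hmu_{b+1-j}(B)$, so that $x_1\ge\cdots\ge x_b$. For $0\le k\le b$,
let $X_k=\sum_{j\le k}x_j$ and $Y_k=\sum_{j\le k}\log\lambda_j$. If $k$ is the
rank of the quotient $Q$ of $B$ by a step of its Harder--Narasimhan
filtration, then $X_k=-2\dg Q\le Y_k$. Between two consecutive such values of
$k$, the sequence $X$ is affine and the sequence $Y$ is concave. Hence
$X_k\le Y_k$ for all $k$. By the convexity of the exponential and summation by
parts,
\begin{align*}
\sum_{j=1}^b(\lambda_j-e^{x_j})
&\ge\sum_{j=1}^be^{x_j}(\log\lambda_j-x_j)\\
&=e^{x_b}(Y_b-X_b)+\sum_{k=1}^{b-1}(e^{x_k}-e^{x_{k+1}})(Y_k-X_k)\ge0.
\qedhere
\end{align*}
\end{proof}

\begin{proposition}\label{Pro:weight}
Let $A$ and $B$ be Hermitian vector bundles with $A\ne0$, and let
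$\varphi:A\to B$ be an $\OK$-linear map such that $\varphi_K$ is surjective.
\begin{enumerate}[1)]
\item If every $\varphi_\sigma$ has Hilbert--Schmidt norm at most $\sqrt r$,
then
\[
w(B)\le r\,e^{-2\hmu_{\min}(A)}.
\]
\item If every $\varphi_\sigma$ has operator norm at most $1$, then
\[
w(B)\le w(A)-(\rk A-\rk B)\,e^{-2\hmu_{\max}(A)}.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
Both assertions are clear if $B=0$. Let $a=\rk A$ and $b=\rk B\ge1$, and let
$t_{\sigma,1}\ge\cdots\ge t_{\sigma,b}>0$ be the singular values of
$\varphi_\sigma$. Let $Q$ be a quotient of $B$ of rank $k$, and let $A'$ be
the quotient of $A$ by the kernel of $A\to Q$. The induced map $A'\to Q$ is
$\OK$-linear and generically bijective. At $\sigma$ its determinant has norm
at most $t_{\sigma,1}\cdots t_{\sigma,k}$. Therefore
\[
-2\dg Q\le-2\dg A'+\frac2d\sum_\sigma\sum_{j\le k}\log t_{\sigma,j}
\le\sum_{j\le k}\log\lambda_j,
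\]
where
\[
\lambda_j=e^{-2\hmu_{a+1-j}(A)}\prod_\sigma t_{\sigma,j}^{2/d}.
\]
The sequence $(\lambda_j)$ is non-increasing, so
$w(B)\le\sum_j\lambda_j$ by Lemma \ref{Lem:majorization}.

In the first case, the inequality of arithmetic and geometric means gives
\[
\sum_j\lambda_j\le e^{-2\hmu_{\min}(A)}\,\frac1d\sum_\sigma\sum_jt_{\sigma,j}^2
\le r\,e^{-2\hmu_{\min}(A)}.
\]
In the second case, $\sum_j\lambda_j\le w(A)-\sum_{i\le a-b}e^{-2\hmu_i(A)}$,
and each term of the last sum is at least $e^{-2\hmu_{\max}(A)}$.
\end{proof}

\section{Reminder on linear spaces of matrices}\label{Sec:matrices}

Let $X$ and $Y$ be finite-dimensional vector spaces over a field $k$ of
characteristic $0$, and let $L$ be a linear subspace of $\Hom(X,Y)$. We denote
by $\nu(L)$ the largest rank of an element of $L$. Since $k$ is infinite,
$\nu(L)$ is invariant under extension of $k$. For $y\in L$, restriction to
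$\ker y$ followed by projection modulo $\im y$ defines a linear map
\[
\rho_y:L\longrightarrow\Hom(\ker y,\,Y/\im y).
\]
We denote its kernel by $N(y)$. Note that $y\in N(y)$. The following facts are
classical (compare \cite{Flanders}).

\begin{lemma}\label{Lem:matrices}
\begin{enumerate}[1)]
\item For every $y\in L$, we have $\nu(\rho_y(L))\le\nu(L)-\rk y$.
\item Every minor of size $m$, viewed as a polynomial on $L$, vanishes at $y$
to order at least $m-\rk y$.
\item Suppose that $k$ is algebraically closed. If the Zariski closure of a
subset $S\subset L$ has dimension at least $i\ge1$, then $S$ contains a
non-zero element $y$ such that $\dim N(y)\ge i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $y$ have rank $s$. Choose bases in which
$y=\left(\begin{smallmatrix}I_s&0\\0&0\end{smallmatrix}\right)$, so that
$\rho_y(z)$ is the lower right block of $z$. Let $D(z)$ be a minor of size $t$
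of this block. Adding the first $s$ rows and columns gives a minor
$\widetilde D$ of size $s+t$, and
\begin{equation}\label{Equ:minor}
\widetilde D(y+\lambda z)\equiv\lambda^tD(z)\pmod{\lambda^{t+1}}.
\end{equation}
If $D(z)\ne0$, then $y+\lambda z$ has rank at least $s+t$ for some
$\lambda\in k$. This proves 1).

For 2), expand a minor of size $m$ of $y+z$ by multilinearity in its columns.
The terms which involve more than $s$ columns of $y$ vanish.

For 3), let $\Sigma$ be an irreducible component of the closure of $S$ with
$\dim\Sigma\ge i$. Then $S\cap\Sigma$ is dense in $\Sigma$. Let $s\ge1$ be the
largest rank of an element of $\Sigma$. The smooth points of $\Sigma$ of rank
$s$ form a non-empty open subset of $\Sigma$, which therefore contains some
$y\in S$. All minors of size $s+1$ vanish on $\Sigma$, so their differentials
vanish on the tangent space $T_y\Sigma$. By \eqref{Equ:minor} with $t=1$, we
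get $T_y\Sigma\subset N(y)$.
\end{proof}

\section{Homomorphisms of small height}\label{Sec:small}

In this section $V$ and $E$ are Hermitian vector bundles on $\Spec\OK$, and
$B$ is a non-zero subbundle of $\Hom(V,E)$. We write $\nu(B)$ for $\nu(B_K)$.

\begin{proposition}\label{Pro:absolute vector}
There exists a non-zero $y\in B_{\Qb}$ such that
\[
e^{2h(y)}\le e^\gamma\,\dim N(y)\,e^{-2\hmu_{\max}(B)},
\]
where $N(y)$ is taken in $L=B_{\Qb}$.
\end{proposition}

\begin{proof}
Let $b=\rk B_{\des}$ and $\mu=\hmu_{\max}(B)$. The elementary inequalities
$H_b<\log b+\gamma+1/b$ and $\log b!\ge b\log b-b+1$ give
$e^{H_b-1}<e^\gamma(b!)^{1/b}$. Hence, by Theorem \ref{Thm:Zhang},
\[
\prod_{i=1}^b\frac{Z_i(B_{\des})^2}i<\big(e^\gamma e^{-2\mu}\big)^b.
\]
So there is an index $i$ with $Z_i(B_{\des})^2<e^\gamma\,i\,e^{-2\mu}$. For
this index, the non-zero $y\in(B_{\des})_{\Qb}$ which satisfy
$e^{2h(y)}\le e^\gamma\,i\,e^{-2\mu}$ form a set whose Zariski closure has
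dimension at least $i$. By Lemma \ref{Lem:matrices} 3), one of them satisfies
$\dim N(y)\ge i$.
\end{proof}

For the counterpart over $K$, we denote by $\pi_*B$ the $\mathbb Z$-module $B$
equipped with the Euclidean norm $(\sum_\sigma\|y\|_\sigma^2)^{1/2}$. The next
lemma holds for any non-zero Hermitian vector bundle $B$.

\begin{lemma}\label{Lem:covering}
We have $R(\pi_*B)^2\le C_0\,d\,\delta_K^2\,w(B)$.
\end{lemma}

\begin{proof}
We first check that $\hmu_{\max}(\pi_*A)\le\hmu_{\max}(A)$ for every non-zero
Hermitian vector bundle $A$. Let $\Lambda=(\pi_*A)_{\des}$ and
$\ell=\rk\Lambda$, and let $\varphi:\Lambda\otimes_{\mathbb Z}\OK\to A$ be the
natural map. Its rank $s$ satisfies $ds\ge\ell$. Evaluating on an orthonormal
basis of $\Lambda_{\mathbb R}$ gives $\sum_\sigma\|\varphi\|_\sigma^2=\ell$,
so $e^{2h(\varphi)}\le\ell/d\le s$ by \eqref{Equ:height}. The source of
$\varphi$ is semistable of slope $\hmu(\Lambda)$. By Lemma \ref{Lem:HS}, the
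saturated image of $\varphi$ has slope at least $\hmu(\Lambda)$, as required.

The trace identifies $(\pi_*B)^\vee$ isometrically with
$\pi_*(B^\vee\otimes\mathfrak D^{-1})$. Here $\mathfrak D^{-1}$ is the inverse
different with the usual absolute values, a line bundle of degree
$\log\delta_K$. Consequently
\[
\hmu_{\min}(\pi_*B)\ge\hmu_{\min}(B)-\log\delta_K.
\]

If $\Lambda'$ is a saturated sublattice of a Euclidean lattice $\Lambda$, then
\[
R(\Lambda)^2\le R(\Lambda')^2+R(\Lambda/\Lambda')^2,
\]
as one sees by rounding first in the quotient and then in $\Lambda'$. Applied
to the Harder--Narasimhan filtration of $\Lambda$, this inequality and Theorem
\ref{Thm:covering} give
$R(\Lambda)^2\le C_0(\rk\Lambda)e^{-2\hmu_{\min}(\Lambda)}$. Taking
$\Lambda=\pi_*B$ proves the lemma when $B$ is semistable. The general case
follows from the same subadditivity, applied to the Harder--Narasimhan
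filtration of $B$.
\end{proof}

\begin{proposition}\label{Pro:rational vector}
There exists a non-zero $y\in B$ such that
\[
\rk y\ge\tfrac12\nu(B)\qquad\text{and}\qquad
e^{2h(y)}\le4C_0\,\delta_K^2\,w(B).
\]
\end{proposition}

\begin{proof}
Let $b=\rk B$ and $\nu=\nu(B)\ge1$. Choose a prime ideal $\mathfrak p$ above
$2$, with residue field $\mathbb F_q$, and a basis of the localization of $B$
at $\mathfrak p$. Some minor of size $\nu$ is a non-zero homogeneous
polynomial $f$ of degree $\nu$ on $B_K$. After multiplying $f$ by a scalar, we
may assume that its coefficients in the chosen basis are $\mathfrak p$-integral
and that its reduction $\bar f$ is non-zero.

By the Schwartz--Zippel lemma with multiplicities \cite[\S2]{DKSS}, the sum of
the orders of vanishing of $\bar f$ at the points of $\mathbb F_q^b$ is at
most $\nu q^{b-1}$. So there is a point $x\in B/\mathfrak pB$ at which
$\bar f$ vanishes to order at most $\nu/q\le\nu/2$. Since
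$2B\subset\mathfrak pB$, this point has a representative $y\in B$ whose norm
in $\pi_*B$ is at most $2R(\pi_*B)$.

The order of vanishing of $f$ at $y$ is at most that of $\bar f$ at $x$. By
Lemma \ref{Lem:matrices} 2), we get $\nu-\rk y\le\nu/2$, and in particular
$y\ne0$. The bound for $h(y)$ follows from \eqref{Equ:height} and Lemma
\ref{Lem:covering}.
\end{proof}

\section{Compression of a space of homomorphisms}\label{Sec:compression}

We put
\[
\kappa(\Qb)=e^\gamma,\qquad\kappa(K)=16C_0\delta_K^2.
\]
A \emph{subbundle over $\Qb$} means a subbundle defined after a finite
extension of $K$. An expression $s\log(t/s)$ is taken to be $0$ when $s=0$.

\begin{theorem}\label{Thm:compression}
Let $V$ and $E$ be Hermitian vector bundles on $\Spec\OK$, let $B$ be a
subbundle of $\Hom(V,E)$, and let $\Omega$ be $K$ or $\Qb$. There exist
subbundles $U\subset V$ and $W\subset E$ over $\Omega$ such that
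\begin{enumerate}[i)]
\item every element of $B$ maps $U$ into $W$;
\item $V/U$ and $W$ have the same rank $s$, and $s\le\nu(B)$;
\item $\displaystyle\dg(V/U)-\dg W\le
\frac s2\log\frac{\kappa(\Omega)\,w(B)}s$.
\end{enumerate}
\end{theorem}

\begin{proof}
We argue by induction on $\rk B$. When $\Omega=\Qb$, we treat all number
fields simultaneously. If $B=0$, we take $U=V$ and $W=0$.

Suppose that $B\ne0$. If $\Omega=\Qb$, let $y$ be given by Proposition
\ref{Pro:absolute vector}, and extend $K$ so that $y\in B_K$. If $\Omega=K$,
let $y$ be given by Proposition \ref{Pro:rational vector}. Let $s_1=\rk y$,
and let $V_1\subset V$ and $W_1\subset E$ be the subbundles with generic
fibres $\ker y$ and $\im y$. The map
\[
\rho_y:B\longrightarrow\Hom(V_1,E/W_1)
\]
is $\OK$-linear and does not increase Hilbert--Schmidt norms. Let $B_1$ be the
saturation of its image. Then $\rk B_1=\rk B-\dim N(y)<\rk B$. Lemma
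\ref{Lem:matrices} 1) and Proposition \ref{Pro:weight} 2) give
\begin{equation}\label{Equ:drop}
\nu(B_1)\le\nu(B)-s_1,\qquad w(B_1)\le w(B)-\eta,
\end{equation}
where $\eta=\dim N(y)\,e^{-2\hmu_{\max}(B)}>0$.

The induction hypothesis, applied to $B_1$, provides subbundles $U\subset V_1$
and $W/W_1\subset E/W_1$ over $\Omega$. Let $s_2\le\nu(B_1)$ be the common
rank of $V_1/U$ and $W/W_1$. Then i) holds, and ii) holds with $s=s_1+s_2$ by
\eqref{Equ:drop}. The additivity of the degree and Lemma \ref{Lem:HS} give
\begin{equation}\label{Equ:two terms}
2\big(\dg(V/U)-\dg W\big)\le s_1\log\frac{e^{2h(y)}}{s_1}
+s_2\log\frac{\kappa(\Omega)\,w(B_1)}{s_2}.
\end{equation}

Suppose that $\Omega=\Qb$. Then $e^{2h(y)}\le e^\gamma\eta$. By the concavity
of the logarithm and \eqref{Equ:drop}, the right-hand side of
\eqref{Equ:two terms} is at most
\[
s\log\frac{e^\gamma(\eta+w(B_1))}s\le s\log\frac{e^\gamma w(B)}s.
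\]

Suppose that $\Omega=K$, and put $t=\kappa(K)w(B)$. Then $e^{2h(y)}\le t/4$
and $\kappa(K)w(B_1)\le t$. The right-hand side of \eqref{Equ:two terms} is
therefore at most
\[
s_1\log\frac t{s_1}+s_2\log\frac t{s_2}-2s_1\log2
\le s\log\frac{2t}s-2s_1\log2.
\]
Since $s\le\nu(B)\le2s_1$, this is at most $s\log(t/s)$. So iii) holds in both
cases.
\end{proof}

\section{Upper bound for the slope of a subbundle}\label{Sec:upper}

In this section $E$ and $F$ are non-zero Hermitian vector bundles on
$\Spec\OK$, and $V$ is a subbundle of rank $r\ge1$ of $E\otimes F$. The
inclusion of $V$ is an element of $V^\vee\otimes E\otimes F$. Since it is an
isometry, its norm at every $\sigma$ is $\sqrt r$. This element can also be
read as an $\OK$-linear map in each of the following two ways:
\[
\tau:F^\vee\longrightarrow\Hom(V,E),\qquad
\psi:V\otimes F^\vee\longrightarrow E,
\]
where $\tau(\xi)(v)=\psi(v\otimes\xi)=(\mathrm{Id}\otimes\xi)(v)$. Both maps
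have Hilbert--Schmidt norm $\sqrt r$ at every $\sigma$.

\begin{proposition}\label{Pro:slope}
Let $\Omega$ be $K$ or $\Qb$. There exists a subbundle $W$ of $E$ over
$\Omega$, of rank $s$ with $1\le s\le r$, such that
\[
\hmu(V)\le\hmu_{\max}(W)+\hmu_{\max}(F)
+\frac s{2r}\log\frac{\kappa(\Omega)\,r}s.
\]
\end{proposition}

\begin{proof}
Let $B\ne0$ be the saturation of the image of $\tau$. By Proposition
\ref{Pro:weight} 1),
\[
w(B)\le r\,e^{-2\hmu_{\min}(F^\vee)}=r\,e^{2\hmu_{\max}(F)}.
\]
Let $U$, $W$ and $s$ be given by Theorem \ref{Thm:compression}. We have
$s\le r$ by ii). We have $s\ge1$, since otherwise i) would force $B=0$.
Property iii) gives
\[
\dg(V/U)\le s\big(\hmu_{\max}(W)+\hmu_{\max}(F)\big)
+\frac s2\log\frac{\kappa(\Omega)\,r}s.
\]
Property i) says that $(\mathrm{Id}\otimes\xi)(U)\subset W$ for every
$\xi\in F^\vee$, that is, $U\subset W\otimes F$. By Theorem \ref{Thm:CY},
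\[
\dg U\le(r-s)\big(\hmu_{\max}(W)+\hmu_{\max}(F)\big).
\]
It remains to add the last two inequalities and to divide by $r$.
\end{proof}

\begin{remark}
By ii), the rank of $W$ is at most the largest rank of a contraction
$\tau(\xi)$, which can be much smaller than $r$.
\end{remark}

\begin{proposition}\label{Pro:support}
Suppose that $V$ is semistable. Let $W$ be the smallest subbundle of $E$ such
that $V\subset W\otimes F$, and let $s$ be its rank. Then
\[
\hmu(V)\le\hmu(W)+\hmu_{\max}(F)-\frac12\log\frac sr.
\]
\end{proposition}

\begin{proof}
The bundle $W$ is the saturated image of $\psi$, and $e^{2h(\psi)}\le r$. By
Theorem \ref{Thm:CY}, every non-zero quotient of $V\otimes F^\vee$ has slope
at least $\hmu(V)-\hmu_{\max}(F)$. We conclude by applying Lemma \ref{Lem:HS}
to $\psi$.
\end{proof}

Equality can hold in Proposition \ref{Pro:support} whenever $r$ divides $s$.
Indeed, let $A$ and $F$ be semistable of ranks $r$ and $s/r$, and let
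$E=A\otimes F^\vee$. For the subbundle $V=A\otimes\mathrm{Id}_F$ of
$E\otimes F$, we have $W=E$ and $\hmu(V)=\hmu(A)-\frac12\log(s/r)$.

\section{Proof of Theorem \ref{Thm:main}}\label{Sec:proof}

Let $F=F_1\otimes\cdots\otimes F_n$. By Theorem \ref{Thm:CY},
$\hmu_{\max}(F)=\sum_i\hmu_{\max}(F_i)$. Let $V$ be a non-zero subbundle of
$G=E\otimes F$ over $\Omega$, of rank at most $r$. When $\Omega=\Qb$, we
extend $K$ so that $V$ is defined over $K$.

The subbundle $W$ of Proposition \ref{Pro:slope} has rank at most $r$, so
$\hmu_{\max}(W)\le\hmu_{\le r}(E,\Omega)$. Hence
\[
\hmu(V)\le\hmu_{\le r}(E,\Omega)+\hmu_{\max}(F)
+\max_{0<x\le1}\frac x2\log\frac{\kappa(\Omega)}x.
\]
For $\kappa(\Qb)=e^\gamma$, the maximum is attained at $x=e^{\gamma-1}$ and
equals $\frac12e^{\gamma-1}$. This proves \eqref{Equ:absolute}. Since
$\kappa(K)\ge e$, the maximum for $\Omega=K$ is attained at $x=1$. This proves
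\eqref{Equ:rational}, with $C=\frac12\log(16C_0)$.

For \eqref{Equ:exact}, we may replace $V$ by $V_{\des}$ and so assume that $V$
is semistable. Let $W$ and $s$ be as in Proposition \ref{Pro:support}. If
$s\le r$, then Theorem \ref{Thm:CY}, applied to $W\otimes F$, gives
$\hmu(V)\le\hmu_{\le r}(E,\Omega)+\hmu_{\max}(F)$. If $s>r$, then Proposition
\ref{Pro:support} and the inequality $\rk V\le r$ give
\[
\hmu(V)\le\hmu_{\le s}(E,\Omega)-\frac12\log\frac sr+\hmu_{\max}(F).
\]
This completes the proof of Theorem \ref{Thm:main}.\qed

\begin{proof}[Proof of Corollary \ref{Cor:lattices}]
Shapira and Weiss \cite{SW} proved that there is an absolute constant
$C_1\ge1$ with the following property. With probability tending to $1$ as
$a\to\infty$, a random Euclidean lattice $E$ of rank $a$ and covolume $1$
satisfies
\begin{equation}\label{Equ:random}
\hmu(W)\le-\frac12\Big(1-\frac{\rk W}a\Big)\log\frac a{C_1}
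\end{equation}
for all non-zero sublattices $W$. For $a>C_1$, such a lattice is semistable,
and
\[
\hmu_{\le r}(E,\mathbb Q)\le-\frac12\Big(1-\frac ra\Big)\log a
+\frac12\log C_1\qquad(1\le r\le a).
\]
The corollary follows from \eqref{Equ:rational}, with
$C'=C+\frac12\log C_1$.
\end{proof}

\begin{remark}\label{Rem:sharp}
1) By \eqref{Equ:exact}, the inequality
\[
\hmu_{\le r}(E\otimes F,\Omega)\le\hmu_{\le r}(E,\Omega)+\hmu_{\max}(F)
\]
holds without error term as soon as
$\hmu_{\le s}(E,\Omega)\le\hmu_{\le r}(E,\Omega)+\frac12\log(s/r)$ for all
$s\ge r$. This is so when $r\ge\rk E$. It is also so when $r=1$ and
$\Omega=\Qb$, by Theorem \ref{Thm:Zhang}, and one then recovers the theorem of
Gaudron and R\'emond. We leave open the question whether the inequality always
holds for $\Omega=\Qb$.

2) The two factors cannot be treated symmetrically in \eqref{Equ:rational}.
Let $E$ satisfy \eqref{Equ:random}. The cases $\rk W=1$ and $\rk W=a-1$ give
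\[
\hmu_{\le1}(E,\mathbb Q)+\hmu_{\le1}(E^\vee,\mathbb Q)\le-\log a+O(1).
\]
On the other hand, the identity spans a line of degree $-\frac12\log a$ in
$E\otimes E^\vee$. So no constant $C$ would make \eqref{Equ:rational} true
with $\hmu_{\le r}(F_i,K)$ in place of $\hmu_{\max}(F_i)$.
\end{remark}

\begin{thebibliography}{DKSS13}

\bibitem[And11]{Andre}
Y.~Andr\'e, On nef and semistable hermitian lattices, and their behaviour
under tensor product, \emph{Tohoku Math. J.} \textbf{63} (2011), 629--649.

\bibitem[Bos96]{Bost}
J.-B.~Bost, P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les
corps de nombres, S\'eminaire Bourbaki, Exp.~795, \emph{Ast\'erisque}
\textbf{237} (1996), 115--161.

\bibitem[BC13]{BC}
J.-B.~Bost and H.~Chen, Concerning the semistability of tensor products in
Arakelov geometry, \emph{J. Math. Pures Appl.} \textbf{99} (2013), 436--488.

\bibitem[Che09]{Chen}
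H.~Chen, Maximal slope of tensor product of Hermitian vector bundles,
\emph{J. Algebraic Geom.} \textbf{18} (2009), 575--603.

\bibitem[CY26]{CY}
H.~Chen and Y.~Yuan, On the tensor product of semistable Hermitian adelic
vector bundles over an adelic curve, arXiv:2611.28474 (2026).

\bibitem[DKSS13]{DKSS}
Z.~Dvir, S.~Kopparty, S.~Saraf and M.~Sudan, Extensions to the method of
multiplicities, with applications to Kakeya sets and mergers,
\emph{SIAM J. Comput.} \textbf{42} (2013), 2305--2328.

\bibitem[Fla62]{Flanders}
H.~Flanders, On spaces of linear transformations with bounded rank,
\emph{J. London Math. Soc.} \textbf{37} (1962), 10--16.

\bibitem[GR13]{GR}
\'E.~Gaudron and G.~R\'emond, Minima, pentes et alg\`ebre tensorielle,
\emph{Israel J. Math.} \textbf{195} (2013), 565--591. Statements are numbered
as in arXiv:1109.2812.

\bibitem[KL25]{KL}
B.~Klartag and J.~Lehec, Affirmative resolution of Bourgain's slicing problem
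using Guan's bound, \emph{Geom. Funct. Anal.} \textbf{35} (2025).

\bibitem[RS24]{RS}
O.~Regev and N.~Stephens-Davidowitz, A reverse Minkowski theorem,
\emph{Ann. of Math.} \textbf{199} (2024), 1--49.

\bibitem[SW14]{SW}
U.~Shapira and B.~Weiss, A volume estimate for the set of stable lattices,
\emph{C. R. Math. Acad. Sci. Paris} \textbf{352} (2014), 875--879.

\bibitem[Zha95]{Zhang}
S.~Zhang, Positive line bundles on arithmetic varieties,
\emph{J. Amer. Math. Soc.} \textbf{8} (1995), 187--221.

\end{thebibliography}

\end{document}
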